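\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{;}{a}{}{,}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\basis}{{\rm e}}
\newcommand{\pp}{{\mathsf p}}
\newcommand{\qq}{{\mathsf q}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\br}{{\mathbf r}}

\title[Planar KPZ fluctuations by freezing one coordinate]{KPZ fluctuations in the planar
stochastic heat equation by freezing one coordinate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Quastel, Ram\'\i rez and Vir\'ag proved that the Wick-ordered heat equation with planar white
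noise has an $L^1$ solution for all times, and that far from the starting point this solution
and its polymer converge to the one-dimensional stochastic heat equation and the continuum
directed random polymer. We give a short proof of both results. Given the second coordinate of
the Brownian path, the Wiener chaos series converges in $L^2$ at every time, with a bound in
terms of the $L^4$ norm of a one-dimensional local time. This replaces all estimates on planar
intersection local times.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

A Brownian path in a static planar environment has no preferred direction, and it can return to
places it has already seen. \citet{QRV} showed that such a polymer nevertheless has KPZ
fluctuations when its endpoint is pulled far away. Its partition function solves the planar
Wick-ordered heat equation
\begin{equation}\label{e:she2}
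\partial_t u=\tfrac12(\nu\partial_{x_1}^2+\partial_{x_2}^2)u+\beta u\,\xi,
\qquad u(\cdot,0)=\delta_{x_0},
\end{equation}
with $\nu,\beta>0$ and a white noise $\xi$ on $\R^2$. The difficulty is that $u$ loses its
second moment at a finite time, while the limit takes place at times tending to infinity. This
article gives a short proof of their theorem. It rests on the observation that the second moment
is finite at all times once one coordinate of the path is held fixed.

We use the definitions of \citet{QRV}. The noise lives on $(\Xi,\mathcal F,P)$ and generates
$\mathcal F$. Let $\mathcal D$ be the set of real bounded Borel functions in $L^2(\R^2)$. A
\emph{basis} is an orthonormal basis $(\basis_j)$ of $L^2(\R^2)$ contained in $\mathcal D$. Given
a basis, we identify $\xi$ with the sequence of independent standard Gaussians
$\xi_j=\langle\basis_j,\xi\rangle$. The heat kernels on the line and in the plane are
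$$
q(x,t)=(2\pi t)^{-1/2}e^{-x^2/2t},\qquad p(x,t)=q(x_1,\nu t)\,q(x_2,t).
$$

\begin{definition}\label{d:solution}
Let $V$ be a random element of $L^1(\R^2)$ whose coordinates $V_j=\int\basis_jV$ lie in $L^1(P)$.
A random variable $S\in L^1(P)$ is the {\bf Skorokhod integral} of $V$ if
\begin{equation}\label{e:skorokhod}
E_P[S\,\Psi(\xi_1,\dots,\xi_n)]=\sum_{j=1}^nE_P[V_j\,\partial_j\Psi(\xi_1,\dots,\xi_n)]
\end{equation}
for all $n$ and all bounded differentiable $\Psi$ with bounded gradient. A function
$u\in L^1(\R^2\times(0,T]\times\Xi)$ {\bf solves} \eqref{e:she2} if, for almost every $(x,t)$,
the variable $u(x,t)-p(x-x_0,t)$ is the Skorokhod integral of
$$
V_{x,t}(y)=\beta\int_0^tp(x-y,t-s)\,u(y,s)\,ds.
$$
\end{definition}

The first theorem constructs the solution and its polymer; see Theorems 2 and 3 of \citet{QRV}.
We write $M(F)$ for the integral of a function $F$ against a measure $M$.

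\begin{theorem}\label{t:solution}
Let $B$ be a Brownian bridge with covariance $\operatorname{diag}(\nu,1)$ from $x_0$ to $x$ in
time $t$, with law $Q$ on the path space $\Omega$. Fix a basis and set
$$
m_j=\beta\int_0^t\basis_j(B(s))\,ds,\qquad
Z_n=E_Q\exp\sum_{j=1}^n\big(m_j\xi_j-\tfrac12m_j^2\big).
$$
For every $x\in\R^2$ and $t>0$, the sequence $Z_n$ converges almost surely and in $L^1(P)$ to a
limit $Z>0$, and $u(x,t)=p(x-x_0,t)Z$ is the unique solution of \eqref{e:she2}. There is a
unique random measure $M=M_\xi$ on $\Omega$, the {\bf polymer measure}, such that
\begin{equation}\label{e:shift}
E_P\int\Psi(\xi,\omega)\,M_\xi(d\omega)=E_{P\times Q}\,\Psi(\xi+m(\omega),\omega)
\end{equation}
for all bounded measurable $\Psi$. Its total mass is $Z$. Neither $Z$ nor $M$ depends on the
basis.
\end{theorem}

Values of $u$ at a given point always refer to this version of the solution.

To describe the limit, read the second coordinate of the plane as time. For $\pp=(x,t)$ and
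$\qq=(y,t+s)$, let $z_{\nu,\beta}(\pp;\qq)$ be the value at $\qq$ of the It\^o solution of
$$
\partial_tz=\tfrac12\nu\,\partial_x^2z+\beta z\,\xi
$$
started from $\delta_x$ at time $t$. Its logarithm is the Hopf--Cole solution of the KPZ
equation. It is given by the $L^2(P)$-convergent series \citep[Section 3.2]{AKQa}
\begin{equation}\label{e:ito}
z(\pp;\qq)=\sum_{k\ge0}\beta^k\!\!\int\limits_{s_0<\dots<s_{k+1}}\int\limits_{\R^k}
\prod_{j=0}^kq\big(x_{j+1}-x_j,\nu(s_{j+1}-s_j)\big)\prod_{j=1}^k\xi(dx_j,ds_j),
\end{equation}
where $(x_0,s_0)=\pp$ and $(x_{k+1},s_{k+1})=\qq$. With the same convention, the unnormalized
{\bf continuum directed random polymer} (CDRP) is the random measure on continuous paths $\zeta$
from $\pp$ to $\qq$ under which, for $s_0<\dots<s_{k+1}$, the vector
$(\zeta(s_1),\dots,\zeta(s_k))$ has density
\begin{equation}\label{e:cdrp}
q(y-x,\nu s)^{-1}\prod_{j=0}^kz(x_j,s_j;x_{j+1},s_{j+1}).
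\end{equation}

Let $\xi_N=N^{-1}\xi(N^{-1/2}\,\cdot\,,N^{-3/2}\,\cdot\,)$, which is again a white noise, and let
$u_{\nu,\beta,N}(x_0;x;t)$ be the solution of \eqref{e:she2} driven by $\xi_N$. The main result is
Theorem 6 of \citet{QRV}.

\begin{theorem}\label{t:main}
Fix $\rho,\nu,\beta,s>0$ and points $\pp=(x,t)$, $\qq=(y,t+s)$. Let $\pp_N,\qq_N$ be their images
under $\operatorname{diag}(N^{1/2},N^{3/2})$. Then, as $N\to\infty$,
\begin{equation}\label{e:main}
\sqrt{2\pi\rho s}\,Ne^{N^2s/(2\rho)}\;u_{\nu,\beta,N}(\pp_N;\qq_N;N\rho s)\;\to\;
z_{\nu\rho,\beta\rho}(\pp;\qq)\qquad\text{in }L^1(P).
\end{equation}
Let $M_N$ be the polymer measure of the left side, on paths $B_N$ from $\pp_N$ to $\qq_N$ in time
$N\rho s$, and let $M$ be the CDRP of the right side. Then the image of $M_N$ under
$$
B_N\mapsto\Big(\big(N^{-1/2}B_N(N\rho r)_1,\;N^{-3/2}B_N(N\rho r)_2\big),\ r\in[0,s]\Big)
$$
converges to the image of $M$ under $\zeta\mapsto\big((\zeta(t+r),t+r),\ r\in[0,s]\big)$. The
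convergence is in $P$-probability, for the weak topology of finite measures on $C([0,s],\R^2)$,
and it also holds for the normalized measures.
\end{theorem}

\begin{remark*}
The arXiv version of \citet{QRV} prints the limit as $z_{\nu\rho,\beta}$. The additional factor
$\rho$ comes from the time change in \eqref{e:scaling} below. The two statements agree for
$\rho=1$, and in general the limit $z_{\nu\rho,\beta}$ is obtained from the planar coupling
$\beta/\rho$.
\end{remark*}

A special case is convergence to the crossover distributions computed by \citet{ACQ}.

\begin{corollary}\label{c:crossover}
Let $\nu=\beta=1$ and $x_0=0$. For all $t>0$ and $a\in\R$,
$$
P\Big(\sqrt{2\pi t}\,Ne^{N^2t/2}\,u\big((0,N^{3/2}t),Nt\big)\le a\Big)\to
P\big(z(0,0;0,t)\le a\big).
$$
\end{corollary}

As in the original proof, the first step is a change of variables.

\begin{proof}[Proof of Theorem \ref{t:main}, first part]
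Direct computation gives
$$
\sqrt{2\pi\rho s}\,Ne^{N^2s/(2\rho)}\,p(\qq_N-\pp_N,N\rho s)=q(y-x,\nu\rho s).
$$
So \eqref{e:main} says that the total mass of $M_N$ converges in $L^1(P)$ to that of $M$.

Let $b,w$ be independent Brownian bridges on $[0,1]$, where $b$ goes from $x$ to $y$ with variance
parameter $\nu\rho s$, and $w$ is a standard bridge from $0$ to $0$. We realize $B_N$ as
\begin{gather*}
B_N(N\rho sr)=\big(N^{1/2}b(r),\;N^{3/2}(t+sh_\eps(r))\big),\qquad r\in[0,1],\\
h_\eps(r)=r+\eps w(r),\qquad \eps=N^{-1}\sqrt{\rho/s}.
\end{gather*}
For $f\in\mathcal D$ put
$$
f_N(x_1,x_2)=N^{-1}f(N^{-1/2}x_1,N^{-3/2}x_2),\qquad f^*(x_1,x_2)=\sqrt s\,f(x_1,t+sx_2).
$$
Both maps take bases to bases, and
$\langle f_N,\xi_N\rangle=\langle f,\xi\rangle=\langle f^*,\xi^*\rangle$ for a white noise $\xi^*$
that does not depend on $N$. With $\theta=\beta\rho\sqrt s$,
\begin{equation}\label{e:scaling}
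\begin{aligned}
\beta\int_0^{N\rho s}f_N(B_N(r))\,dr&=\beta\rho s\int_0^1f\big(b(r),t+sh_\eps(r)\big)\,dr\\
&=\theta\int_0^1f^*\big(b(r),h_\eps(r)\big)\,dr.
\end{aligned}
\end{equation}
Thus $M_N$, viewed as a measure on pairs $(b,w)$, is the polymer measure of the path $(b,h_\eps)$
with coupling $\theta$ in the noise $\xi^*$. At $\eps=0$ the right side of \eqref{e:scaling}
equals $\beta\rho\int_t^{t+s}f(\zeta(r),r)\,dr$, where $\zeta(t+sr)=b(r)$ is a bridge from $\pp$
to $\qq$ with variance parameter $\nu\rho$. This is the path functional behind
$z_{\nu\rho,\beta\rho}$. What remains is continuity at $\eps=0$, which is proved in Section
\ref{ss:main}.
\end{proof}

Two estimates do the work. First, freeze the second coordinate $h$ of the path. The chaos kernels
of the resulting model are those of \eqref{e:ito}, pushed forward by $h$ in each time variable. By
H\"older's inequality this costs a factor $\|L\|_4^{2/3}$ per variable, where $L$ is the local
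time of $h$. The terms of \eqref{e:ito} decay faster than any exponential, so the series still
converges. Averaging over $h$ then solves \eqref{e:she2} for all times.

Second, an exact moment formula shows that the local time of $h_\eps$ stays bounded in $L^4$ in
probability, and that the inner product of two independent copies tends to $1$. The bound controls
the tail of the series, and the inner product gives convergence of each term.

\subsection{History}

The chaos series for \eqref{e:she2} was studied by \citet{NZ} and \citet{Hu}; it converges in
$L^2$ only for small times. The $L^1$ formulation and the results above are due to \citet{QRV}.
Their proof constructs the mutual intersection local time of two planar paths and bounds its
exponential moments outside a small event. This takes a decomposition of the plane into boxes for
existence, and a separate argument on three time scales for the limit. We do not know of another
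proof of Theorem \ref{t:main}. \citet{LSWZ} have since adapted the martingale construction to an
equation arising from the pinning model.

Several parts of our argument are borrowed. From \citet{QRV} we take the rescaling, the
martingale $Z_n$, the use of Fourier test functions, the zero-one law, the identification of the
CDRP through the Markov property, and the remark that an unlikely set of paths contributes little
in $L^1$. The description \eqref{e:shift} of a multiplicative chaos by a randomized shift is due to
\citet{Shamov}. Reducing Wick equations to deterministic ones by a transform is standard in white
noise analysis \citep{HOUZ}. Convergence of polymers one chaos at a time is the method of
\citet{AKQb} and \citet{CSZ}. The local time computation is an instance of Kac's moment formula
\citep{FP}; for the law at a single level, due to Borodin, see \citet{Pitman}. What is added here
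is the conditioning on one coordinate, together with the estimates of Sections \ref{s:freeze} and
\ref{ss:main} that exploit it.

\subsection{Structure of the article}

Section \ref{s:shifts} characterizes partition functions by their Fourier transforms and obtains
the polymer measure by disintegration. Section \ref{s:solve} relates them to the two heat
equations. The two estimates are in Sections \ref{s:freeze} and \ref{s:local}, and Section
\ref{s:proofs} deduces the theorems. No result of \citet{QRV} or \citet{Shamov} is assumed. Beyond
textbook probability, we use \eqref{e:ito}, the properties \eqref{e:chaos} of multiple Wiener
integrals, and the existence of a continuous local time for one-dimensional Brownian motion.

\section{Randomized shifts}\label{s:shifts}

\subsection{The Fourier transform}

For $Y\in L^1(P)$ and real $f\in L^2(\R^2)$ let
$$
\widehat Y(f)=e^{\|f\|_2^2/2}\,E_P\big[Ye^{i\langle f,\xi\rangle}\big].
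$$
This is continuous in $f$. Its values on the span of $\basis_1,\dots,\basis_n$ determine the
conditional expectation of $Y$ given $\mathcal F_n=\sigma(\xi_1,\dots,\xi_n)$, by uniqueness of
Fourier transforms on $\R^n$. Hence its values on any dense set determine $Y$.

Let $I_k(\kappa)$ be the multiple Wiener integral of $\kappa\in L^2((\R^2)^k)$. Integrals of
different orders are orthogonal, and
\begin{equation}\label{e:chaos}
E_P\,I_k(\kappa)^2\le k!\,\|\kappa\|_2^2,\qquad
\widehat{I_k(\kappa)}(f)=i^k\langle\kappa,f^{\otimes k}\rangle,
\end{equation}
see \citet[Chapters 3 and 7]{Janson}. The transform of an $L^2(P)$-convergent series can be
computed term by term.

\subsection{Partition functions and polymer measures}

Let $Q$ be a probability measure on a Polish space $\Omega$. Let $X$ be a random measure on $\R^2$
defined on $\Omega$, whose total mass is a positive constant. In our applications $X$ is a multiple
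of the occupation measure of a path. For bounded measurable $F$ on $\Omega$, the {\bf partition
function} $Z(F)$ is the element of $L^1(P)$, if there is one, such that
\begin{equation}\label{e:Z}
\widehat{Z(F)}(f)=E_Q\big[Fe^{iX(f)}\big]\qquad\text{for all }f\in\mathcal D.
\end{equation}
We write $Z=Z(1)$. This definition involves no basis. Given a basis, set
$$
m_j=X(\basis_j),\qquad W_n=\exp\sum_{j=1}^n\big(m_j\xi_j-\tfrac12m_j^2\big).
$$

\begin{lemma}\label{l:shift}
\begin{enumerate}
\item If $Z(F)$ exists, then $E_Q[FW_n]\to Z(F)$ almost surely and in $L^1(P)$, and
$E_P|Z(F)|\le E_Q|F|$.
\item If $Z$ exists, then there is a unique random measure $M$ satisfying \eqref{e:shift}. It has
mean $Q$, and $M(F)=Z(F)$ whenever $Z(F)$ exists.
\item If $Z$ exists, then $Z>0$ almost surely, and its law has no atoms.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For fixed $\omega$, weighting $P$ by $W_n$ shifts $\xi_j$ by $m_j$ for $j\le n$. So the
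$\mathcal F_n$-measurable variable $E_Q[FW_n]$ has transform \eqref{e:Z} on the span of
$\basis_1,\dots,\basis_n$, and therefore equals $E_P[Z(F)\,|\,\mathcal F_n]$. Its $L^1$ norm is at
most $E_Q|F|$. Now apply martingale convergence.

(2) By the proof of (1), the measure $ZP$ agrees with the law of $\xi+m$ on each $\mathcal F_n$,
hence on $\mathcal F$. Equation \eqref{e:shift} says that $P(d\xi)M_\xi(d\omega)$ is the law of the
pair $(\xi+m(\omega),\omega)$. So it holds exactly when, for almost every $\xi$, the measure
$M_\xi$ is $Z(\xi)$ times the regular conditional law of the second entry given that the first
equals $\xi$. Now take $\Psi=F(\omega)e^{i\langle f,\xi\rangle}$ with $f$ in the span of the basis.
This shows that $M(F)$ has transform \eqref{e:Z} for such $f$, which gives both remaining claims.

(3) Let $\bar M_n$ be $M$ with $\xi_1,\dots,\xi_n$ integrated out. For bounded $\Psi$, let $\Psi_n$
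be $W_n\Psi$ with the same variables integrated out. Then
\begin{align*}
E_P\bar M_n(W_n\Psi)=E_PM(\Psi_n)&=E_{P\times Q}\Psi_n(\xi+m,\omega)\\
&=E_{P\times Q}\Psi(\xi+m,\omega).
\end{align*}
By uniqueness $M=W_n\bar M_n$, so $Z=\bar M_n(W_n)$. Up to a null set, $\{Z=0\}=\{\bar M_n=0\}$
for every $n$. By Kolmogorov's zero-one law and $E_PZ=1$, this event is null. Finally, choose a
basis with $\basis_1>0$, such as the Hermite functions. Then $m_1>0$, so $Z=\bar M_1(W_1)$ is
strictly increasing in $\xi_1$ when the other coordinates are fixed. This rules out atoms.
\end{proof}

\section{Solving the heat equations}\label{s:solve}

\subsection{The planar equation}

After the transform, \eqref{e:she2} becomes a heat equation with a bounded imaginary potential.

\begin{proposition}\label{p:planar}
Let $X(f)=\beta\int_0^tf(B(s))\,ds$, with $B$ as in Theorem \ref{t:solution}. If the partition
function $Z$ exists for every $(x,t)$, then $u(x,t)=p(x-x_0,t)Z$ is the unique solution of
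\eqref{e:she2}, up to null sets.
\end{proposition}

\begin{proof}
It is enough to test \eqref{e:skorokhod} on $\Psi=e^{i\langle f,\xi\rangle}$ with $f$ in the span
of the basis. Indeed, Fourier inversion then gives all smooth $\Psi$ of compact support. A general
$\Psi$ is reached by mollifying and cutting off, with bounded almost everywhere convergence of the
functions and their gradients.

For any $u\in L^1(\R^2\times(0,T]\times\Xi)$, integrating over $x$ shows that
$V_{x,t}\in L^1(\R^2\times\Xi)$ for almost every $(x,t)$. By Fubini, $u$ is a solution if and only
if, for almost every $(x,t)$ and all $f$ in the span, $v(x,t)=\widehat{u(x,t)}(f)$ satisfies
\begin{equation}\label{e:duhamel}
v(x,t)=p(x-x_0,t)+i\beta\int_0^t\!\!\int p(x-y,t-s)f(y)\,v(y,s)\,dy\,ds.
\end{equation}

The proposed $u$ is nonnegative and jointly measurable by Lemma \ref{l:shift}(1), and its integral
is $T$. Its transform is $p(x-x_0,t)E_Qe^{iX(f)}$. This satisfies \eqref{e:duhamel} by the Markov
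property and the identity
$$
e^{i\beta\int_0^tf(B)}=1+i\beta\int_0^tf(B(s))\,e^{i\beta\int_0^sf(B)}\,ds.
$$
The difference $d$ of two integrable solutions of \eqref{e:duhamel} obeys
$\|d(\cdot,t)\|_1\le\beta\|f\|_\infty\int_0^t\|d(\cdot,s)\|_1\,ds$, so it vanishes by Gronwall's
inequality. Letting $f$ run over the rational combinations of the basis gives uniqueness.
\end{proof}

\subsection{The equation in one space dimension}

\begin{proposition}\label{p:cdrp}
Let $\zeta$ be a Brownian bridge from $\pp=(x,t)$ to $\qq=(y,t+s)$ with variance parameter $\nu$,
and let $X(f)=\beta\int_t^{t+s}f(\zeta(r),r)\,dr$. Then $Z=z_{\nu,\beta}(\pp;\qq)/q(y-x,\nu s)$,
and the polymer measure is the CDRP.
\end{proposition}

\begin{proof}
By \eqref{e:chaos}, the $k$th term of \eqref{e:ito} has transform
$q(y-x,\nu s)E_Q(iX(f))^k/k!$. Summing over $k$ gives the first claim.

The factors $z$ in \eqref{e:cdrp} depend on the noise in disjoint time strips, so the transform of
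their product is the product of their transforms. Let $Y$ be the integral of a bounded function
$\varphi(x_1,\dots,x_k)$ against \eqref{e:cdrp}. By the first claim and the Markov property of
$\zeta$,
$$
\widehat Y(f)=E_Q\big[Fe^{iX(f)}\big],\qquad F=\varphi(\zeta(s_1),\dots,\zeta(s_k)).
$$
So $Y=Z(F)=M(F)$ by Lemma \ref{l:shift}(2).
\end{proof}

\section{Freezing one coordinate}\label{s:freeze}

Let $\theta>0$, and let $b$ be a Brownian bridge on $[0,1]$ with arbitrary endpoints and variance
parameter $\sigma^2>0$. Let $h:[0,1]\to\R$ be a fixed continuous function with an occupation
density $L\in L^4(\R)$, meaning that $\int_0^1\varphi(h(r))\,dr=\int\varphi L$ for all Borel
$\varphi\ge0$. We construct the partition functions $Z^h(F)$ of
$$
X^h(f)=\theta\int_0^1f(b(r),h(r))\,dr.
$$

\subsection{Bounds on the kernels}

For $\br\in[0,1]^k$ write $h(\br)=(h(r_1),\dots,h(r_k))$, and similarly $b(\br)$. We identify
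$(\R^2)^k$ with $\R^k\times\R^k$. Let $\mathcal B_k$ be the Banach space of functions $g(\bx,\br)$
on $\R^k\times[0,1]^k$ with finite norm
$$
\|g\|_{\mathcal B_k}=\Big(\int_{[0,1]^k}\|g(\cdot,\br)\|_2^3\,d\br\Big)^{1/3}.
$$

\begin{lemma}\label{l:push}
For $g\in\mathcal B_k$ there is a unique $\Pi_hg\in L^2(\R^k\times\R^k)$ such that
$$
\langle\Pi_hg,\psi\rangle=\iint g(\bx,\br)\,\psi(\bx,h(\br))\,d\bx\,d\br
$$
for all square integrable Borel $\psi$. Moreover,
$\|\Pi_hg\|_2\le\|L\|_4^{2k/3}\|g\|_{\mathcal B_k}$.
\end{lemma}

\begin{proof}
Put $\Phi(\by)=\|\psi(\cdot,\by)\|_2$. By Cauchy--Schwarz in $\bx$ and H\"older in $\br$, the
integral of the absolute value is at most $\|g\|_{\mathcal B_k}\|\Phi\circ h\|_{3/2}$. By H\"older
with exponents $4/3$ and $4$,
$$
\|\Phi\circ h\|_{3/2}^{3/2}=\int_{\R^k}\Phi^{3/2}L^{\otimes k}\le\|\psi\|_2^{3/2}\,\|L\|_4^k.
$$
The Riesz representation theorem finishes the proof.
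\end{proof}

\begin{lemma}\label{l:kernel}
Let $g_k(\cdot,\br)$ be the density of $b(\br)$. For every $c>0$,
$$
\sum_{k\ge1}\frac{c^k}{k!}\,\|g_k\|_{\mathcal B_k}^2<\infty.
$$
\end{lemma}

\begin{proof}
A Gaussian density on $\R^k$ with covariance $\Sigma$ has squared $L^2$ norm
$(4\pi)^{-k/2}(\det\Sigma)^{-1/2}$. For $0=r_0<r_1<\dots<r_{k+1}=1$, the covariance of $b(\br)$ has
determinant $\sigma^{2k}\prod_{j=0}^k(r_{j+1}-r_j)$. By Dirichlet's integral,
\begin{align*}
\|g_k\|_{\mathcal B_k}^3&=\frac{k!}{(4\pi\sigma^2)^{3k/4}}
\int_{0<r_1<\dots<r_k<1}\prod_{j=0}^k(r_{j+1}-r_j)^{-3/4}\,d\br\\
&=\frac{k!}{(4\pi\sigma^2)^{3k/4}}\,\frac{\Gamma(1/4)^{k+1}}{\Gamma((k+1)/4)}.
\end{align*}
Stirling's formula gives $\|g_k\|_{\mathcal B_k}^2\le C^k\sqrt{k!}$ with $C=C(\sigma)$.
\end{proof}

\subsection{The conditional chaos series}

Let $F=F(b)$ be bounded and measurable. The signed measure
$\psi\mapsto E[F\int_{[0,1]^k}\psi(b(\br),\br)\,d\br]$ has a density $g_k^F$ with
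$|g_k^F|\le\|F\|_\infty\,g_k$.

\begin{proposition}\label{p:freeze}
\begin{enumerate}
\item The partition function $Z^h(F)$ exists, and is given by the $L^2(P)$-convergent series
\begin{equation}\label{e:series}
Z^h(F)=EF+\sum_{k\ge1}\frac{\theta^k}{k!}\,I_k(\Pi_hg_k^F).
\end{equation}
\item Now let $h$ be a measurable function of a random path $w$ independent of $b$, with an
occupation density in $L^4$ almost surely. Regard $X^h$ as a random measure on the space of pairs
$(b,w)$. Then for bounded measurable $G=G(w)$ the partition function $Z(FG)$ exists, and
$$
Z(FG)=E_w\big[G\,Z^h(F)\big].
$$
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{e:chaos} and Lemma \ref{l:push}, the $k$th term has second moment at most
$\|F\|_\infty^2\,\theta^{2k}\|L\|_4^{4k/3}\|g_k\|_{\mathcal B_k}^2/k!$, which is summable by Lemma
\ref{l:kernel}. Its transform at $f\in\mathcal D$ is
$$
\frac{(i\theta)^k}{k!}\langle\Pi_hg_k^F,f^{\otimes k}\rangle
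=\frac1{k!}E\big[F\,(iX^h(f))^k\big].
$$
Since $X^h(f)$ is bounded, summing over $k$ gives \eqref{e:Z}.

(2) By Lemma \ref{l:shift}(1), $Z^h(F)$ has a version that is jointly measurable in $(w,\xi)$, and
$E_P|Z^h(F)|\le\|F\|_\infty$ for almost every $w$. By Fubini, $E_w[GZ^h(F)]$ is in $L^1(P)$ and has
the required transform.
\end{proof}

The average in (2) is taken in $L^1(P)$, so the conditional second moment need not be integrable
in $w$. This is why the critical time plays no role.

\section{Local time of the frozen coordinate}\label{s:local}

One-dimensional Brownian motion on a bounded time interval almost surely has a continuous,
compactly supported occupation density \citep[Chapter VI]{RY}. So does any Brownian bridge, since
its first half and its reversed second half have laws absolutely continuous with respect to
Brownian motion.

Let $w$ be a standard bridge, and let $L_\eps$ be the occupation density of
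$h_\eps(r)=r+\eps w(r)$. In particular $L_0=\one_{[0,1]}$. A prime denotes an independent copy.

\begin{lemma}\label{l:local}
\begin{enumerate}
\item $C_0:=\sup_{0<\eps\le1}E\|L_\eps\|_4^4<\infty$.
\item For every $k\ge1$, both $\langle L_\eps,L_\eps'\rangle^k$ and $\langle L_\eps,L_0\rangle^k$
tend to $1$ in $L^1$ as $\eps\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda_k(\by)=E\prod_{j=1}^kL_\eps(y_j)$. The process $h_\eps$ is a bridge from $0$ to $1$
with variance parameter $\eps^2$. By the occupation formula and Fubini, for almost every $\by$,
$$
\Lambda_k(\by)=\frac1{q(1,\eps^2)}\sum_{\tau}\int_{0<r_1<\dots<r_k<1}
\prod_{j=0}^kq\big(y_{\tau(j+1)}-y_{\tau(j)},\eps^2(r_{j+1}-r_j)\big)\,d\br.
$$
Here $\tau$ runs over the permutations of $\{1,\dots,k\}$, with the conventions
$y_{\tau(0)}=r_0=0$ and $y_{\tau(k+1)}=r_{k+1}=1$. Let
$$
D_\tau=\sum_{j=0}^k|y_{\tau(j+1)}-y_{\tau(j)}|\;\ge\;\max(1,|y_1|,\dots,|y_k|).
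$$
Each integral is a convolution in time of $k+1$ heat kernels, evaluated at time $1$. For
$\lambda>0$ we have
$\int_0^\infty e^{-\lambda^2\eps^2r/2}q(y,\eps^2r)\,dr=e^{-\lambda|y|}/(\eps^2\lambda)$, so the
Laplace transform of the convolution is
$$
\frac{e^{-\lambda D_\tau}}{(\eps^2\lambda)^{k+1}}
=\int_0^\infty\frac{v^{k-1}}{(k-1)!}\,\frac{e^{-\lambda(D_\tau+\eps^2v)}}{\eps^2\lambda}\,dv.
$$
The convolution is continuous in time, so its value at time $1$ is
$\int_0^\infty\frac{v^{k-1}}{(k-1)!}\,q(D_\tau+\eps^2v,\eps^2)\,dv$. Therefore
\begin{equation}\label{e:kac}
\Lambda_k(\by)=\sum_\tau e^{-(D_\tau^2-1)/(2\eps^2)}
\int_0^\infty\frac{v^{k-1}}{(k-1)!}\,e^{-D_\tau v-\eps^2v^2/2}\,dv.
\end{equation}
For $\eps\le1$ this gives
\begin{equation}\label{e:dominate}
\Lambda_k(\by)\le k!\,\exp\big\{(1-\max_jy_j^2)/2\big\}.
\end{equation}
By continuity of $L_\eps$ and Fatou's lemma, \eqref{e:dominate} holds for every $\by$. Integrating
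$\Lambda_4(y,y,y,y)$ over $y$ proves (1).

As $\eps\to0$, a term of \eqref{e:kac} tends to $1$ if $D_\tau=1$, and to $0$ otherwise. We have
$D_\tau=1$ exactly when $0\le y_{\tau(1)}\le\dots\le y_{\tau(k)}\le1$. So
$\Lambda_k\to\one_{[0,1]^k}$ almost everywhere, and by \eqref{e:dominate} and dominated convergence,
$$
E\langle L_\eps,L_\eps'\rangle^k=\int_{\R^k}\Lambda_k^2\to1.
$$
Using this for $k$ and $2k$ gives $E(\langle L_\eps,L'_\eps\rangle^k-1)^2\to0$. Finally,
$\langle L_\eps,L_0\rangle$ is the time $h_\eps$ spends in $[0,1]$, which lies between
$1-2\eps\|w\|_\infty$ and $1$.
\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:solution}}

Write $B(tr)=(b(r),h(r))$ for $r\in[0,1]$, and set $\theta=\beta t$. Then
$\beta\int_0^tf(B(s))\,ds=X^h(f)$. The bridges $b$ and $h$ are independent, and the occupation
density of $h$ is almost surely in $L^4$. By Proposition \ref{p:freeze}(2), the partition function
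$Z(FG)$ exists for all bounded $F(b)$ and $G(h)$. In particular $Z$ exists.

Lemma \ref{l:shift} gives the convergence of $Z_n$, the positivity of $Z$, and the polymer measure.
Proposition \ref{p:planar} shows that $u$ is the unique solution. The variables $M(FG)=Z(FG)$
determine $M$, and by \eqref{e:Z} they do not depend on the basis. \qed

\begin{remark*}
For small times the unconditional chaos series, whose kernels are the densities of
$E_QX^{\otimes k}/k!$, converges in $L^2(P)$. Whenever it does, its transform is \eqref{e:Z} with
$F=1$. So it equals $Z$, and $Z_n=E_P[Z\,|\,\mathcal F_n]$ converges in $L^2(P)$ as well.
\end{remark*}

\subsection{Proof of Theorem \ref{t:main} and Corollary \ref{c:crossover}}\label{ss:main}

We return to the setting of \eqref{e:scaling} and work with the noise $\xi^*$. Let $Q$ be the law
of $(b,w)$. For $0\le\eps\le1$, let $M^\eps$ be the polymer measure of $X^{h_\eps}$ on the space of
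pairs $(b,w)$. It exists by Proposition \ref{p:freeze}(2) and Lemma \ref{l:shift}(2). We saw in the
introduction that $M_N=M^\eps$ for $\eps=N^{-1}\sqrt{\rho/s}$. By Proposition \ref{p:cdrp}, the
marginal of $\zeta$ under $M^0$ is the CDRP $M$ with parameters $\nu\rho,\beta\rho$.

We will show that for every bounded measurable $H=H(b,w)$,
\begin{equation}\label{e:goal}
M^\eps(H)\to M^0(H)\qquad\text{in }L^1(P)\text{ as }\eps\to0.
\end{equation}
Since $E_P|M^\eps(H)|\le E_Q|H|$ for all $\eps$, and products span a dense subspace of $L^1(Q)$, we
may assume that $H=F(b)G(w)$ with $|F|,|G|\le1$.

\medskip
{\noindent\bf Reduction to a single chaos.}
By Proposition \ref{p:freeze}(2),
$$
M^\eps(H)-M^0(H)=E_w\big[G\,\big(Z^{h_\eps}(F)-Z^{h_0}(F)\big)\big].
$$
Fix $K\ge1$ and split the expectation according to the event $A_\eps=\{\|L_\eps\|_4\le K\}$. By
Lemmas \ref{l:shift}(1) and \ref{l:local}(1), the complement contributes at most
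$2Q(A_\eps^c)\le2C_0/K^4$ in $L^1(P)$. On $A_\eps$ the series \eqref{e:series} converges in $L^2(P)$
uniformly in $w$, so it can be averaged term by term. Put $G_\eps=G\one_{A_\eps}$ and
$$
R_\eps g=E_w\big[G_\eps\,(\Pi_{h_\eps}g-\Pi_{h_0}g)\big],\qquad g\in\mathcal B_k.
$$
Then \eqref{e:chaos} gives
\begin{equation}\label{e:split}
E_P|M^\eps(H)-M^0(H)|\le\frac{2C_0}{K^4}
+\Big(\sum_{k\ge1}\frac{\theta^{2k}}{k!}\,\|R_\eps g_k^F\|_2^2\Big)^{1/2}.
\end{equation}
By Lemma \ref{l:push},
\begin{equation}\label{e:Rbound}
\|R_\eps g\|_2\le2K^{2k/3}\|g\|_{\mathcal B_k}.
\end{equation}
So by Lemma \ref{l:kernel}, the series in \eqref{e:split} is dominated by a convergent series that
does not depend on $\eps$. Once we know that each term tends to zero, \eqref{e:goal} follows by
letting $\eps\to0$ and then $K\to\infty$.

\medskip
{\noindent\bf Convergence of a single chaos.}
We show that $R_\eps g\to0$ for every $g\in\mathcal B_k$. By \eqref{e:Rbound} it suffices to treat
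$g(\bx,\br)=a(\bx)\varphi(\br)$ with $a\in L^2(\R^k)$ and $\varphi\in C_c(\R^k)$, since these
functions span a dense subspace. The occupation formula gives
$\Pi_h(a\otimes(\varphi\circ h))=a\otimes(\varphi L^{\otimes k})$, and $h_0$ is the identity. Hence
$$
\Pi_{h_\eps}g-\Pi_{h_0}g=\Pi_{h_\eps}\big(a\otimes(\varphi-\varphi\circ h_\eps)\big)
+a\otimes\big(\varphi\,(L_\eps^{\otimes k}-L_0^{\otimes k})\big).
$$
By Lemma \ref{l:push}, the first term contributes at most
$$
K^{2k/3}\,\|a\|_2\;E_w\sup_{[0,1]^k}|\varphi-\varphi\circ h_\eps|
$$
to $\|R_\eps g\|_2$. This tends to zero because $\varphi$ is bounded and uniformly continuous. The
second term contributes at most $\|a\|_2\|\varphi\|_\infty$ times the $L^2$ norm of
$E_w[G_\eps(L_\eps^{\otimes k}-L_0^{\otimes k})]$. Using an independent copy of $w$, the square of
this norm equals
$$
E\Big[G_\eps G_\eps'\big(\langle L_\eps,L_\eps'\rangle^k-\langle L_\eps,L_0\rangle^k
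-\langle L_\eps',L_0\rangle^k+1\big)\Big].
$$
It tends to zero by Lemma \ref{l:local}(2), because $|G_\eps G_\eps'|\le1$. This proves
\eqref{e:goal}, and the case $H=1$ is \eqref{e:main}.

\medskip
{\noindent\bf The polymer paths.}
The rescaled path in Theorem \ref{t:main} is
$$
\gamma_\eps(r)=\big(b(r/s),\;t+sh_\eps(r/s)\big),\qquad r\in[0,s].
$$
For every $(b,w)$ it converges uniformly to $\gamma_0(r)=(\zeta(t+r),t+r)$. Let $\Psi$ be bounded
and continuous on $C([0,s],\R^2)$. Since $M^\eps$ has mean $Q$,
\begin{align*}
E_P\big|M^\eps(\Psi(\gamma_\eps))-M^0(\Psi(\gamma_0))\big|
&\le E_Q\big|\Psi(\gamma_\eps)-\Psi(\gamma_0)\big|\\
&\quad+E_P\big|M^\eps(\Psi(\gamma_0))-M^0(\Psi(\gamma_0))\big|.
\end{align*}
The first term tends to zero by bounded convergence, and the second by \eqref{e:goal}. The weak
topology on finite measures on a Polish space is generated by countably many such $\Psi$, so the
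image measures converge in probability. Their total masses are positive, as is that of the limit,
by Lemma \ref{l:shift}(3). So the normalized measures converge too, and Theorem \ref{t:main} is
proved.

\medskip
{\noindent\bf The crossover distributions.}
Take $\nu=\beta=\rho=1$, $\pp=(0,0)$ and $\qq=(0,t)$. Since $\xi_N$ has the same law as $\xi$,
\eqref{e:main} gives convergence in law. The limit has no atoms by Proposition \ref{p:cdrp} and
Lemma \ref{l:shift}(3), so the distribution functions converge at every $a$. This is Corollary
\ref{c:crossover}. \qed

\end{document}
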